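# A short proof of the error bound for learning gradients on manifolds

Claude

*Autonomous unpublished manuscript*

Mukherjee, Wu and Zhou showed that the kernel estimate of the gradient of a regression function converges at a rate set by the dimension of the manifold carrying the data. We give a short, self-contained proof of both of their error bounds. The estimate is compared directly with an arbitrary competitor, and the sampling error is absorbed into the penalty. The proof uses Taylor's formula on a cube, convexity and the scalar bounded differences inequality. It also shows that the term involving the sample size can be deleted once the regularization parameter exceeds an explicit multiple of $n^{-1/2}$.

## 1. Introduction

Data with many coordinates often have few degrees of freedom, and one hopes that the smaller number governs the accuracy of statistical methods. Gradient learning is a method for which this can be proved. It fits a vector valued function to the differences between nearby responses, and uses the fit to select variables and predictive directions. It was proposed by Mukherjee and Zhou [8] for regression and by Mukherjee and Wu [6] for classification. The main theorem of Mukherjee, Wu and Zhou [7, Theorem 3.1] bounds its error when the inputs lie on a $d$-dimensional manifold in $\mathbb R^p$, with exponents that involve $d$ but not $p$.

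The proof in [7] passes through the minimizer $\vec f_\lambda$ of the penalized expected error. The distance from the estimate to $\vec f_\lambda$ is imported from [8], where it is derived from operator formulas for the two minimizers and a Bernstein-type inequality in Hilbert space. The distance from $\vec f_\lambda$ to the gradient is bounded by a chain of estimates in normal coordinates. These rest on quoted uniform bounds for the exponential map.

Later work treats multi-task kernels [11], early stopping [3] and bounds based on Rademacher chaos complexity [4]. Closest to our setting is the paper of Ye and Xie [10], who obtain rates on manifolds for a sparse penalty. They also estimate a sample error and an approximation error, and they assume that the kernel is $C^2$ and that the gradient lies in the hypothesis space. We know of no other proof of the theorem of [7] in its stated generality.

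Our proof has three ingredients.

1. The Taylor residual at $x$ is the increment of a scalar function whose gradient at $x$ is the estimation error. One calculation in a fixed chart therefore supplies all the geometry, even at boundary points.
2. The empirical error is a quadratic form in $(1,\vec f)$. A single real random variable therefore controls its deviation from the expected error on the entire hypothesis space.
3. The penalty absorbs that deviation at a suitable point on the segment from a competitor to the estimate.

The argument needs no $\vec f_\lambda$, operator inversion, vector valued concentration theorem, complexity estimate or exponential map.

Several of the ideas are borrowed. The comparison of the excess error with the $L^2$ error, including the truncation of the density at level $s^\theta$, comes from [7, Lemmas B.1 and B.2]; we prove it afresh. Measuring the deviation of an empirical covariance in Hilbert–Schmidt norm is standard in kernel regression [2], and letting the penalty dominate the noise is standard for the lasso [1]. Passing to a convex combination of estimate and competitor is a device of van de Geer [9], used here with a deterministic weight.

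Section 2 describes the algorithm, Section 3 states the results and Section 4 discusses their limits. The proof occupies Appendices A and B.

## 2. Learning gradients

### 2.1. The manifold setting

Let $\mathcal M$ be a compact smooth $d$-dimensional Riemannian manifold, possibly with boundary, and let $\varphi:\mathcal M\to\mathbb R^p$ be an isometric embedding. We identify $\mathcal M$ with its image. Then the gradient $\nabla_{\mathcal M}F(x)$ is a vector in $T_x\mathcal M\subset\mathbb R^p$, and the operator $(\mathrm d\varphi_x)^*$ of [7] is the orthogonal projection $P_x$ onto $T_x\mathcal M$. We write $|\cdot|$ for the Euclidean norm, $d_{\mathcal M}$ for the Riemannian distance and $\mu$ for the uniform probability measure on $\mathcal M$.

The sample $D$ consists of independent observations $z_i=(x_i,y_i)$, $1\le i\le n$, with law $\rho$ on $\mathcal M\times[-M,M]$. The marginal law of $x$ is $\rho_{\mathcal M}$, and $f_r(x)=\mathbb E(y\mid x)$ is the regression function. The assumption $|y|\le M$ is also made in [7]. It appears there in Proposition B.1, on which both error bounds depend.

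### 2.2. The algorithm

Let $K$ be a Mercer kernel on $\mathcal M$ with reproducing kernel Hilbert space $\mathcal H_K$, and put $\kappa^2=\sup_xK(x,x)$. For $\vec f\in\mathcal H_K^p$ let $\|\vec f\|_K^2=\sum_k\|f_k\|_K^2$, so that $|\vec f(x)|\le\kappa\|\vec f\|_K$. The weight with bandwidth $s$ is $w(x,u)=e^{-|u-x|^2/(2s^2)}$.

**Definition 2.1** ([7, Definition 2.1]). *For $\lambda>0$, the gradient estimate $\vec f_D$ minimizes $\mathcal E_D(\vec f)+\lambda\|\vec f\|_K^2$ over $\mathcal H_K^p$, where*

$$\mathcal E_D(\vec f)=\frac1{n^2}\sum_{i,j=1}^nw(x_i,x_j)\big(y_j-y_i-\vec f(x_i)\cdot(x_j-x_i)\big)^2.$$

## 3. Convergence rates and the intrinsic dimension

The error and the $K$-functional are

$$\operatorname{Err}(\vec f)=\int_{\mathcal M}|P_x\vec f(x)-\nabla_{\mathcal M}f_r(x)|^2\,\mathrm d\rho_{\mathcal M}(x),\qquad \mathcal K(t)=\inf_{\vec f\in\mathcal H_K^p}\big(\operatorname{Err}(\vec f)+t\|\vec f\|_K^2\big).$$

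**Theorem 3.1.** *Let $f_r\in C^2(\mathcal M)$, $\mathrm d\rho_{\mathcal M}=\nu\,\mathrm d\mu$, $0<s\le1$ and $\lambda=s^{d+2}t$. Consider either of the following cases.*

(a) *For some $c_1>0$ and $0<\theta\le1$, we have $|\nu(x)-\nu(u)|\le c_1d_{\mathcal M}(x,u)^\theta$ for all $x,u$. Take $t=s^{2\theta}$ and put $\omega=s^\theta$.*

(b) *We have $0<\inf\nu\le\sup\nu<\infty$. Take any $t\ge s^2$ and put $\omega=t$.*

*For $\delta\in(0,1)$ let*

$$\gamma=36\,(4M^2+\kappa^2)\sqrt{\frac{\log(2/\delta)}n}.$$

*There is a constant $C$, independent of $n,\delta,s,t$, such that with probability at least $1-\delta$,*

$$\operatorname{Err}(\vec f_D)\le C\Big(1+\frac{\mathcal K(t)}t\Big)\times\begin{cases}\omega&\text{if }\lambda\ge\gamma,\\ \gamma^2/\lambda^2&\text{if }\lambda<\gamma.\end{cases}\tag{3.1}$$

The proof is in Appendix B. Both bounds of [7] follow at once.

**Corollary 3.1** ([7, Theorems 3.1 and 3.2]). *Let $f_r\in C^2(\mathcal M)$ and $0<s\le1$. If $\nu$ satisfies the Hölder condition in* (a) *and $\lambda=s^{d+2+2\theta}$, then with probability at least $1-\delta$,*

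$$\operatorname{Err}(\vec f_D)\le C_\rho\Big(\log\frac2\delta\Big)^2\Big(\frac1{n\lambda^2}+s^\theta+\Big(\frac1{n\lambda^2s^{2\theta}}+\frac1{s^\theta}\Big)\mathcal K(2s^{2\theta})\Big).$$

*If $\rho_{\mathcal M}=\mu$ and $\lambda=s^{d+3}$, then with probability at least $1-\delta$,*

$$\operatorname{Err}(\vec f_D)\le C_\mu\Big(\log\frac2\delta\Big)^2\Big(\frac1{n\lambda^2}+s+\Big(\frac1{n\lambda^2s}+1\Big)\mathcal K(2s)\Big).$$

**Proof.** Since $\mathcal K$ is nondecreasing and $\log(2/\delta)\ge\log2$, the right side of (3.1) is at most a constant times

$$\Big(\log\frac2\delta\Big)^2\Big(1+\frac{\mathcal K(2t)}t\Big)\Big(\frac1{n\lambda^2}+\omega\Big).$$

Expand this product in case (a), and in case (b) with $t=s$. □

Theorem 3.1 of [7] also assumes that

$$\rho_{\mathcal M}\{x:d_{\mathcal M}(x,\partial\mathcal M)\le\varepsilon\}\le c_2\varepsilon\qquad\text{for all }\varepsilon>0.\tag{3.2}$$

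Our proof does not use this condition for smooth manifolds with boundary. Remark B.1 shows that, under (3.2), it covers domains with irregular boundary as well.

Substituting $\lambda=\gamma$ in (3.1) gives the following rates.

**Corollary 3.2.** *In Theorem 3.1, suppose that $\mathcal K(t)=O(t^\beta)$ with $0<\beta\le1$. Fix $\delta$ and take $\lambda=\gamma$, with $n$ large enough that $\gamma\le1$. Each of the following holds with probability at least $1-\delta$.*

(i) *In case* (a)*, if $\beta>1/2$ and $s=\gamma^{1/(d+2+2\theta)}$, then $\operatorname{Err}(\vec f_D)=O\big(n^{-\theta(2\beta-1)/(2d+4+4\theta)}\big)$.*

(ii) *In case* (b)*, if $t=s^2$ and $s=\gamma^{1/(d+4)}$, then $\operatorname{Err}(\vec f_D)=O\big(n^{-\beta/(d+4)}\big)$.*

The corresponding denominators in [7] are $2d+4+5\theta$ and, for the uniform density, $2d+7$. For $\beta=1$, the exponent in (i) is the one obtained in [10] for the sparse estimate.

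## 4. Discussion

The proof separates two regimes. When $\lambda\ge\gamma$, the penalty absorbs the sampling error entirely. When $\lambda<\gamma$, the bound follows from the size of $\|\vec f_D\|_K$ alone. We make no claim that the rates are optimal, and we leave two questions open.

1. *Densities that vanish.* In case (a), the bound tends to zero only if $\mathcal K(t)/\sqrt t\to0$ along the chosen parameters. This limitation was noted in [7]. Here it comes only from the truncation of $\nu$ in Lemma B.1, and it is absent in case (b).
2. *Classification.* The convexity step works for every convex loss, but Lemma B.2 uses the square. The logistic loss would need a different deviation bound.

## Appendix A: A geometric estimate

We write $U\lesssim V$ when $U\le CV$ with $C$ depending only on the embedded manifold, $\rho$ and $K$. We write $U\asymp V$ when this holds in both directions.

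Every point of $\mathcal M$, including every boundary point, has a neighborhood in $\mathcal M$ of the form $\psi(Q)$, where $\psi$ is a smooth embedding of $Q=[0,1]^d$. By compactness and Lebesgue's number lemma, we can fix finitely many such charts and a number $r_0>0$ so that each set $\{u\in\mathcal M:|u-x|<r_0\}$, $x\in\mathcal M$, lies in one chart. There is $A\ge1$ such that all these charts satisfy

$$A^{-1}|a-a'|\le|\psi(a)-\psi(a')|\le d_{\mathcal M}(\psi(a),\psi(a'))\le A|a-a'|.\tag{A.1}$$

The last inequality bounds the length of the image of a segment. The first holds for nearby points because $\mathrm D\psi$ is injective and continuous on the compact set $Q$, and for the remaining pairs by compactness and the injectivity of $\psi$. In particular, the singular values of $\mathrm D\psi$ lie in $[A^{-1},A]$.

Let $\|F\|_{C^2}$ be the largest supremum norm among the functions $F\circ\psi$ and their partial derivatives of order at most two. Put $\mathcal B_{x,s}=\{u:d_{\mathcal M}(x,u)\le s\}$.

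**Lemma A.1.** *For $F\in C^2(\mathcal M)$, $x\in\mathcal M$ and $0<s\le1$, define*

$$I(S)=s^{-d-2}\int_Sw(x,u)\,(F(u)-F(x))^2\,\mathrm d\mu(u).$$

*Then*

$$I(\mathcal M)\lesssim|\nabla_{\mathcal M}F(x)|^2+s^2\|F\|_{C^2}^2,\tag{A.2}$$

$$|\nabla_{\mathcal M}F(x)|^2\lesssim I(\mathcal B_{x,s})+s^2\|F\|_{C^2}^2.\tag{A.3}$$

**Proof.** Choose a chart containing all $u\in\mathcal M$ with $|u-x|<r_0$. Write $x=\psi(a)$ and $u=\psi(a+sv)$, where $v\in(Q-a)/s$. Let $b=\nabla(F\circ\psi)(a)=\mathrm D\psi(a)^{\mathrm T}\nabla_{\mathcal M}F(x)$. The bounds on the singular values and Taylor's formula give

$$|b|\asymp|\nabla_{\mathcal M}F(x)|,\qquad \mathrm d\mu(u)\asymp s^d\,\mathrm dv,\qquad\Big|\frac{F(u)-F(x)}s-b\cdot v\Big|\lesssim s|v|^2\|F\|_{C^2}.\tag{A.4}$$

By (A.1), $w(x,u)\le e^{-|v|^2/(2A^2)}$ on the chart. Off the chart, $w(x,u)\le e^{-r_0^2/(2s^2)}\lesssim s^{d+4}$. Hence

$$I(\mathcal M)\lesssim\int_{\mathbb R^d}e^{-|v|^2/(2A^2)}\big(|b|^2|v|^2+s^2|v|^4\|F\|_{C^2}^2\big)\,\mathrm dv+s^2\|F\|_{C^2}^2,$$

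which proves (A.2).

The cube $(Q-a)/s$ contains $0$ and has side at least $1$. It therefore contains a cube $Q'\ni0$ of side $\ell=1/(A\sqrt d)$. For $v\in Q'$ we have $|v|\le1/A$, so $u\in\mathcal B_{x,s}$ and $w(x,u)\ge e^{-1/2}$. If $v$ is uniform on $Q'$, the mean square of $b\cdot v$ is at least its variance $\ell^2|b|^2/12$. Thus (A.4) gives

$$\frac{\ell^{d+2}}{12}|b|^2\le\int_{Q'}(b\cdot v)^2\,\mathrm dv\lesssim I(\mathcal B_{x,s})+s^2\|F\|_{C^2}^2,$$

which proves (A.3). □

## Appendix B: Proof of the convergence theorem

Assume the hypotheses of Theorem 3.1. In both cases $\nu$ is bounded and $s^2\le t\le\omega$. For $\vec f\in\mathcal H_K^p$, define the excess error

$$\mathcal R(\vec f)=\iint w(x,u)\big(f_r(u)-f_r(x)-\vec f(x)\cdot(u-x)\big)^2\,\mathrm d\rho_{\mathcal M}(u)\,\mathrm d\rho_{\mathcal M}(x),$$

and put

$$N(\vec f)=1+\|\vec f\|_K^2,\qquad J(\vec f)=\frac{\mathcal R(\vec f)}\lambda+N(\vec f).$$

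Since $|\vec f(x)|\le\kappa\|\vec f\|_K$ and $\nabla_{\mathcal M}f_r$ is bounded,

$$|P_x\vec f(x)-\nabla_{\mathcal M}f_r(x)|^2\lesssim N(\vec f)\qquad\text{for all }x\in\mathcal M.\tag{B.1}$$

We first compare $J$ with the error.

**Lemma B.1.** *For all $\vec f\in\mathcal H_K^p$,*

$$\frac{\operatorname{Err}(\vec f)}\omega\lesssim J(\vec f)\lesssim\frac{\operatorname{Err}(\vec f)}t+N(\vec f).$$

**Proof.** For each fixed $x$, apply Lemma A.1 to $F(u)=f_r(u)-\vec f(x)\cdot u$. The increment $F(u)-F(x)$ is the residual in the definition of $\mathcal R$. Moreover,

$$\nabla_{\mathcal M}F(x)=\nabla_{\mathcal M}f_r(x)-P_x\vec f(x),\qquad\|F\|_{C^2}^2\lesssim N(\vec f).$$

Since $\nu$ is bounded, integrating (A.2) against $\rho_{\mathcal M}$ gives $s^{-d-2}\mathcal R(\vec f)\lesssim\operatorname{Err}(\vec f)+s^2N(\vec f)$. Dividing by $t\ge s^2$ proves the upper bound for $J$.

For the lower bound we integrate (A.3). In case (b) we have $\mathrm d\mu\lesssim\mathrm d\rho_{\mathcal M}$, so

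$$\operatorname{Err}(\vec f)\lesssim s^{-d-2}\mathcal R(\vec f)+s^2N(\vec f)\le tJ(\vec f).$$

In case (a), if $\nu(x)\ge(1+c_1)s^\theta$, then $\nu\ge s^\theta$ on $\mathcal B_{x,s}$, and so $\mathrm d\mu\le s^{-\theta}\mathrm d\rho_{\mathcal M}$ there. The remaining points $x$ have $\rho_{\mathcal M}$-measure at most $(1+c_1)s^\theta$, and for them we use (B.1). Hence

$$\operatorname{Err}(\vec f)\lesssim s^{-d-2-\theta}\mathcal R(\vec f)+(s^2+s^\theta)N(\vec f)\le2s^\theta J(\vec f).\qquad\square$$

The probabilistic step uses the bounded differences inequality [5]. Let $\xi$ be a real measurable function of $n$ independent variables that changes by at most $c$ when any one variable is changed. The inequality states that $\xi\le\mathbb E\xi+c\sqrt{n\log(1/\delta)/2}$ with probability at least $1-\delta$.

**Lemma B.2.** *There is a number $\sigma^2$ such that, with probability at least $1-\delta$,*

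$$|\mathcal E_D(\vec f)-\mathcal R(\vec f)-\sigma^2|\le\frac\gamma4N(\vec f)\qquad\text{for all }\vec f\in\mathcal H_K^p.\tag{B.2}$$

**Proof.** For $z=(x,y)$ and $z'=(x',y')$, let

$$\Phi(z,z')=\sqrt{w(x,x')}\,\big(y'-y,\ (x-x')K(x,\cdot)\big)\in\mathbb R\oplus\mathcal H_K^p.$$

Since $w(x,x')|x-x'|^2\le2s^2/e\le1$, we have $\|\Phi\|^2\le B:=4M^2+\kappa^2$. By the reproducing property,

$$\mathcal E_D(\vec f)=\frac1{n^2}\sum_{i,j}\big\langle(1,\vec f),\Phi(z_i,z_j)\big\rangle^2.$$

For independent $z,z'$ with law $\rho$, the noise $\eta=y'-f_r(x')-y+f_r(x)$ has mean zero given $(x,x')$. Therefore

$$\mathbb E\big\langle(1,\vec f),\Phi(z,z')\big\rangle^2=\mathcal R(\vec f)+\sigma^2,\qquad\sigma^2=\mathbb E[w(x,x')\eta^2].$$

It follows that the left side of (B.2) is at most $\xi N(\vec f)$, where

$$\xi=\Big\|\frac1{n^2}\sum_{i,j}T_{ij}\Big\|_{\mathrm{HS}},\qquad T_{ij}=\Phi(z_i,z_j)^{\otimes2}-\mathbb E\,\Phi(z,z')^{\otimes2}.$$

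Here $\Phi^{\otimes2}$ is the rank one operator $\langle\cdot,\Phi\rangle\Phi$, whose Hilbert–Schmidt norm is $\|\Phi\|^2$. In particular, $\|T_{ij}\|_{\mathrm{HS}}\le2B$.

If $i,j,k,l$ are distinct, then $\mathbb E\langle T_{ij},T_{kl}\rangle_{\mathrm{HS}}=0$. There are at most $6n^3$ other quadruples, so $\mathbb E\xi^2\le24B^2/n$. Changing one observation changes at most $2n$ of the $T_{ij}$, each by at most $2B$ in norm, and so changes $\xi$ by at most $4B/n$. Thus, with probability at least $1-\delta$,

$$\xi\le\frac B{\sqrt n}\Big(\sqrt{24}+\sqrt{8\log(1/\delta)}\Big)\le9B\sqrt{\frac{\log(2/\delta)}n}=\frac\gamma4.\qquad\square$$

**Proof of Theorem 3.1.** Choose $\vec g\in\mathcal H_K^p$ with $\operatorname{Err}(\vec g)+t\|\vec g\|_K^2\le\mathcal K(t)+t$. By Lemma B.1,

$$1\le J(\vec g)\lesssim1+\mathcal K(t)/t.\tag{B.3}$$

Put $\tau=\min(1,\lambda/\gamma)$ and $\vec h=\tau\vec f_D+(1-\tau)\vec g$. The convexity of $\mathcal E_D$ and the definition of $\vec f_D$ give

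$$\mathcal E_D(\vec h)-\mathcal E_D(\vec g)\le\tau\big(\mathcal E_D(\vec f_D)-\mathcal E_D(\vec g)\big)\le\tau\lambda\big(\|\vec g\|_K^2-\|\vec f_D\|_K^2\big).$$

On the event of Lemma B.2, apply (B.2) to $\vec h$ and $\vec g$. Since $\gamma\le\lambda/\tau$ and $N(\vec h)\le2\tau^2\|\vec f_D\|_K^2+2N(\vec g)$, we obtain

$$\mathcal R(\vec h)-\mathcal R(\vec g)\le\tau\lambda\big(\|\vec g\|_K^2-\|\vec f_D\|_K^2\big)+\frac\lambda{4\tau}\big(2\tau^2\|\vec f_D\|_K^2+3N(\vec g)\big).$$

Multiplying by $\tau/\lambda$ and using $\tau\le1$ yields

$$\frac\tau\lambda\mathcal R(\vec h)+\frac{\tau^2}2\|\vec f_D\|_K^2\le2J(\vec g).\tag{B.4}$$

If $\lambda\ge\gamma$, then $\tau=1$ and $\vec h=\vec f_D$. So (B.4) gives $J(\vec f_D)\le5J(\vec g)$, and Lemma B.1 gives $\operatorname{Err}(\vec f_D)\lesssim\omega J(\vec g)$.

If $\lambda<\gamma$, then (B.1) and (B.4) give $\operatorname{Err}(\vec f_D)\lesssim N(\vec f_D)\le5(\gamma/\lambda)^2J(\vec g)$.

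In both cases (3.1) now follows from (B.3). □

***Remark B.1.*** Suppose that $\mathcal M$ is only a compact domain, with a possibly irregular boundary satisfying (3.2), inside a compact smooth $d$-dimensional submanifold $\mathcal N\subset\mathbb R^p$ on which $f_r$ is $C^2$. For a Euclidean domain, $\mathcal N$ may be a ball. Apply Lemma A.1 on $\mathcal N$. Inequality (A.2) remains true when the integral is restricted to $\mathcal M$.

In the lower bound of Lemma B.1, use (B.1) also for the points within distance $s$ of $\partial\mathcal M$. By (3.2), their contribution is $\lesssim sN(\vec f)$. At all other points, the ball $\mathcal B_{x,s}$ is the same in $\mathcal M$ and in $\mathcal N$, so the argument is unchanged. Since $s\le\omega$ for both parameter choices in Corollary 3.1, that corollary holds for such domains too.
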